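# A Short Proof of the Cohen–Suciu Resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** To each iterated semidirect product $G$ of finitely generated free groups, Cohen and Suciu attached an explicit free resolution of $\mathbb Z$ over $\mathbb ZG$, with boundary matrices built recursively from Fox derivatives. We give a short proof that these matrices define a resolution. Each summand of the complex is a left ideal of $\mathbb ZG$, and each block of the boundary map is, up to sign, an inclusion of ideals. Over $\mathbb Z$, the complex then splits into chain complexes of simplices.

## Introduction

Let $G=G_\ell\rtimes\cdots\rtimes G_1$, where $G_q$ is free on $x_{1,q},\dots,x_{d_q,q}$, and let $R=\mathbb ZG$. The main theorem of Cohen and Suciu [6, Theorem 2.11] states that a certain recursively defined system of matrices over $R$ is a finite free resolution of $\mathbb Z$. It applies to the pure braid groups and to the groups of fiber-type arrangements, and it computes their homology with arbitrary coefficients.

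We prove this theorem, with the same matrices and the same signs, by placing the resolution inside the group ring (Theorem 2.6). The resolution has one summand for each set of indices $p_1<\cdots<p_k$. We send the basis of that summand to the products
$$(x_{i_k,p_k}-1)\cdots(x_{i_1,p_1}-1)\in R .$$
These products freely generate a left ideal (Lemma 2.4), and the boundary matrices become signed inclusions between such ideals (Lemma 2.5). Both the relation $\Delta^2=0$ and exactness can then be read off from the chain complex of a simplex. The only result we quote is that the augmentation ideal of a free group is a free module.

Two earlier routes to the theorem are known. The proof in [6], recalled in [5, §2], constructs representations from the chain rule for Fox derivatives, checks that the blocks of the boundary map anticommute, and analyzes the long exact sequence of a mapping cone. A shorter route, indicated in [6, Remark 2.13], iterates Brady's resolution of a semidirect product [3] and then uses the same representations to identify the outcome. See Adem and Pan [1] and Shepler and Witherspoon [10] for related tensor product constructions. We compare our argument with both routes in Remark 2.8.

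Several of our ingredients have precedents. The closest is in the work of Lüdde [9], who builds a resolution for the kernels of the strand-forgetting maps between pure braid groups out of relative augmentation ideals. He keeps these ideals distinct from their images in the group ring. Bases for products of ideals, obtained by multiplying bases of the factors, are familiar from Gruenberg's resolution [8]. Splitting a complex of inclusions into simplices is a standard device; see for instance Boyde [2, Lemma 2.2]. What is new here, as far as we know, is the identification of the Cohen–Suciu matrices with inclusions of left ideals, and the resulting proof.

*Conventions.* As in [6], modules are left modules, matrices multiply row vectors from the right, and $[A]^m$ is the block-diagonal matrix made of $m$ copies of $A$. If $X$ and $Y$ are additive subgroups of $R$, then $XY$ is the additive span of the products $xy$, and $X^m$ is the group of rows of length $m$ with entries in $X$. Tensor products are over $\mathbb Z$. References to [6] follow the numbering of the arXiv version.

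## 1. Semidirect products and Fox derivatives

This section fixes notation and defines the matrices from which the resolution is assembled.

**1.1.** Write $G^q$ for the subgroup generated by $G_1,\dots,G_q$. The hypothesis on $G$ is that $G^\ell=G$ and $G^q=G_q\rtimes G^{q-1}$ for each $q$, where $G^0=1$. Thus $G^{q-1}$ normalizes $G_q$, and an element of $G^q$ factors uniquely, in either order, into an element of $G_q$ and an element of $G^{q-1}$. Multiplication therefore gives isomorphisms of abelian groups
$$\mathbb ZG_q\otimes\mathbb ZG^{q-1}\;\cong\;\mathbb ZG^q\;\cong\;\mathbb ZG^{q-1}\otimes\mathbb ZG_q,
\qquad \mathbb ZG_\ell\otimes\cdots\otimes\mathbb ZG_1\;\cong\;R. \tag{1.2}$$
All these groups are free abelian, so (1.2) also identifies a tensor product of additive subgroups of the factors with their product in $R$.

**1.3.** Let $I_q$ be the augmentation ideal of $\mathbb ZG_q$, and let $\Delta_q$ be the column with entries $x_{1,q}-1,\dots,x_{d_q,q}-1$. These entries are a basis of $I_q$ as a left $\mathbb ZG_q$-module; see Fox [7] or Brown [4, §I.4]. In other words,
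$$(\mathbb ZG_q)^{d_q}\longrightarrow I_q,\qquad v\longmapsto v\Delta_q, \tag{1.4}$$
is a bijection. The Fox derivatives of $w\in G_q$ are the coordinates of $w-1$ in this basis:
$$w-1=\sum_j\frac{\partial w}{\partial x_{j,q}}\,(x_{j,q}-1).$$

**1.5.** For $x\in G^{q-1}$, define the $d_q\times d_q$ matrix
$$\rho_q(x)=x\cdot\left(\frac{\partial\,(x^{-1}x_{i,q}\,x)}{\partial x_{j,q}}\right)_{i,j}.$$
Extend $\rho_q$ additively to $\mathbb ZG^{q-1}$. For a matrix $A=(a_{rs})$ over $\mathbb ZG^{q-1}$, let $\rho_q(A)$ be the matrix over $\mathbb ZG^q$ with blocks $\rho_q(a_{rs})$. This is the operation written $\tilde\rho_q$ in [6].

The $i$-th entry of $\rho_q(x)\Delta_q$ is $x(x^{-1}x_{i,q}x-1)=(x_{i,q}-1)x$. Hence $\rho_q(a)\Delta_q=\Delta_q\,a$ for all $a\in\mathbb ZG^{q-1}$. Applying this to each entry of an $m\times n$ matrix $A$ gives
$$\rho_q(A)\,[\Delta_q]^n=[\Delta_q]^m A. \tag{1.6}$$

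## 2. The resolution by left ideals

In this section, we recall the maps of Cohen and Suciu, rewrite them as inclusions, and deduce that they form a resolution.

**2.1.** For a subset $S=\{p_1<\cdots<p_k\}$ of $\{1,\dots,\ell\}$, put $d_S=d_{p_1}\cdots d_{p_k}$ and $C_S=R^{d_S}$. Let $C_k=\bigoplus_{|S|=k}C_S$, and let $\epsilon\colon C_0=R\to\mathbb Z$ be the augmentation. Starting from the columns $\Delta_p$, define matrices over $\mathbb ZG^{p_k}$ by
$$\Delta_{p_1,\dots,p_k}=-\rho_{p_k}(\Delta_{p_1,\dots,p_{k-1}}).$$
The map $\Delta\colon C_k\to C_{k-1}$ of [6, 2.9] is the sum of the blocks
$$D_{S,j}=[\Delta_{p_j,\dots,p_k}]^{d_{p_1}\cdots d_{p_{j-1}}}\colon\ C_S\to C_{S\setminus p_j},\qquad 1\le j\le k .$$
With $q=p_k$ and $T=S\setminus q$, this definition says that
$$D_{S,k}=[\Delta_q]^{d_T},\qquad D_{S,j}=-\rho_q(D_{T,j})\quad\text{for } j<k. \tag{2.2}$$

**2.3.** Define an additive subgroup of $R$ by
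$$L_S=A_\ell\cdots A_1,\qquad\text{where } A_p=\begin{cases}I_p&\text{if }p\in S,\\ \mathbb ZG_p&\text{if }p\notin S.\end{cases}$$
Define also a column $u_S$ of length $d_S$ by
$$u_\emptyset=1,\qquad u_S=[\Delta_q]^{d_T}\,u_T\quad(q=\max S,\ T=S\setminus q).$$
Its entries are the products $(x_{i_k,p_k}-1)\cdots(x_{i_1,p_1}-1)$.

**Lemma 2.4.** *The map $v\mapsto vu_S$ is a bijection from $C_S$ onto $L_S$. Thus $L_S$ is a left ideal of $R$, free on the entries of $u_S$.*

*Proof.* We use induction on $\ell$; for $\ell=0$ there is nothing to prove. Put $H=G^{\ell-1}$ and $T=S\setminus\ell$. By induction, $v\mapsto vu_T$ is a bijection $(\mathbb ZH)^{d_T}\to A_{\ell-1}\cdots A_1$. Tensor it on the left with $A_\ell$. By (1.2), we get a bijection
$$(A_\ell\,\mathbb ZH)^{d_T}\longrightarrow L_S,\qquad v\longmapsto vu_T. \tag{$*$}$$
If $\ell\notin S$, then $T=S$ and $A_\ell\,\mathbb ZH=R$, so we are done.

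If $\ell\in S$, then $A_\ell\,\mathbb ZH=I_\ell\,\mathbb ZH=\mathbb ZH\,I_\ell$, because $H$ normalizes $G_\ell$. Tensoring (1.4) on the left with $\mathbb ZH$ shows that $v\mapsto v\Delta_\ell$ is a bijection $R^{d_\ell}\to\mathbb ZH\,I_\ell$. The direct sum of $d_T$ copies of this bijection, followed by $(*)$, is $v\mapsto v[\Delta_\ell]^{d_T}u_T=vu_S$. ∎

**Lemma 2.5.** *For $S=\{p_1<\cdots<p_k\}$ and $1\le j\le k$, we have $D_{S,j}\,u_{S\setminus p_j}=(-1)^{k-j}u_S$.*

*Proof.* For $j=k$, this is the definition of $u_S$. For $j<k$, put $q=p_k$, $T=S\setminus q$ and $T'=T\setminus p_j$. By (2.2), (1.6) and induction on $k$, in that order,
$$D_{S,j}\,u_{S\setminus p_j}
=-\rho_q(D_{T,j})\,[\Delta_q]^{d_{T'}}u_{T'}
=-[\Delta_q]^{d_T}D_{T,j}\,u_{T'}
=(-1)^{k-j}[\Delta_q]^{d_T}u_T .$$
The last term is $(-1)^{k-j}u_S$. ∎

**Theorem 2.6** (Cohen–Suciu). *For every iterated semidirect product $G$ of finitely generated free groups, the sequence*
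$$0\to C_\ell\xrightarrow{\ \Delta\ }\cdots\xrightarrow{\ \Delta\ }C_1\xrightarrow{\ \Delta\ }C_0\xrightarrow{\ \epsilon\ }\mathbb Z\to0$$
*is a resolution of $\mathbb Z$ by finitely generated free $\mathbb ZG$-modules.*

*Proof.* By definition, $C_k$ is free of rank $\sum_{|S|=k}d_S$ and the maps are $R$-linear. So it suffices to show that the sequence is an exact complex of abelian groups.

Use Lemma 2.4 to identify $C_k$ with $\bigoplus_{|S|=k}L_S\,e_S$, where the symbol $e_S$ labels the summand. By Lemma 2.5, the map $\Delta$ becomes
$$\Delta(a\,e_S)=\sum_{j=1}^k(-1)^{k-j}\,a\,e_{S\setminus p_j},\qquad a\in L_S. \tag{$\dagger$}$$

For $U=\{q_1<\cdots<q_m\}\subseteq\{1,\dots,\ell\}$, put $M_U=I_{q_m}\cdots I_{q_1}$, with $M_\emptyset=\mathbb Z$. Substituting $\mathbb ZG_q=\mathbb Z\oplus I_q$ in (1.2) gives
$$R=\bigoplus_U M_U,\qquad L_S=\bigoplus_{U\supseteq S}M_U. \tag{$\ddagger$}$$
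Formula $(\dagger)$ leaves the coefficient $a$ unchanged. Hence $(C_\bullet,\Delta)$ is the direct sum, over all $U$, of the pieces $\bigoplus_{S\subseteq U}M_U\,e_S$.

For $U\neq\emptyset$, this piece is the augmented chain complex of the simplex with vertex set $U$, with coefficients in $M_U$. (The vertices are listed in decreasing order, and degrees are raised by one.) It is therefore an exact complex, and $\epsilon$ vanishes on $M_U$. For $U=\emptyset$, the piece is a single copy of $\mathbb Z$ in degree $0$, which $\epsilon$ maps isomorphically onto $\mathbb Z$. ∎

**Example 2.7.** For $\ell=2$, the resolution is
$$0\to I_2I_1\xrightarrow{\ c\,\mapsto\,(-c,\,c)\ } I_2\,\mathbb ZG_1\ \oplus\ \mathbb ZG_2\,I_1\xrightarrow{\ +\ }R\to\mathbb Z\to0 .$$
Take the braid group $B_3=\langle a,b\rangle\rtimes\langle t\rangle$, with $t^{-1}at=b$ and $t^{-1}bt=a^{-1}b$. The matrix $\Delta_{1,2}$ is displayed in [6, Example 3.9], and Lemma 2.5 reads
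$$\begin{pmatrix}1&-t\\ ta^{-1}&1-ta^{-1}\end{pmatrix}
\begin{pmatrix}a-1\\ b-1\end{pmatrix}
=-\begin{pmatrix}(a-1)(t-1)\\ (b-1)(t-1)\end{pmatrix}.$$
So $-\Delta_{1,2}$ expresses the basis of $I_2I_1$ in the basis of the larger ideal $I_2\,\mathbb ZG_1$.

**Remark 2.8.** Our argument shares one computation with [6], namely (1.6), which underlies Lemma 2.10 there. The other steps of that proof are avoided.

1. The chain rule and the construction of $\rho_q$ as a representation [6, Lemmas 2.3, 2.5, 2.7] are not used.
2. No two blocks of $\Delta$ have to be multiplied. The identities needed for $\Delta^2=0$ hold because any square of inclusions commutes.
3. The induced complex, the mapping cone, the long exact sequence and the computation of its connecting map are all replaced by the splitting $(\ddagger)$.

By (1.2) and $(\dagger)$, the complex $C_\bullet$ is additively the tensor product of the two-term complexes $I_q\hookrightarrow\mathbb ZG_q$. That shape is not new: it is what the constructions of [3], [1], [10] lead to. To prove Theorem 2.6 by that route, one supplies a compatible action at each stage, defines a module structure on the tensor product, checks that the differential is linear, proves freeness and exactness, and finally recovers the matrices of 2.1. Inside $R$, the first three tasks disappear, since the action is multiplication and the maps are inclusions. The remaining three are carried out in full in 2.4–2.6.

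## 3. Further consequences

In this section, we show that the description by ideals also yields the formal properties of the resolution. None of this is needed for Theorem 2.6.

**3.1. Intersections.** Lemma 2.4 gives $L_{\{p\}}=RI_p$, and then $(\ddagger)$ gives
$$L_S=\bigcap_{p\in S}RI_p .$$
Thus $C_\bullet$ is the Mayer–Vietoris complex of the left ideals $RI_1,\dots,RI_\ell$. In this form it depends only on the subgroups $G_p$, and not on their free generators.

It also has an explicit contracting homotopy over $\mathbb Z$. For $a\in M_U$ with $U\ne\emptyset$ and $q=\max U$, send $a\,e_S$ to $a\,e_{S\cup q}$ if $q\notin S$, and to $0$ otherwise. This is the usual contraction of a simplex to a vertex.

**3.2. The representations $\rho_q$.** For $x,y\in G^{q-1}$, identity (1.6) gives
$$\rho_q(x)\rho_q(y)\Delta_q=\Delta_q\,xy=\rho_q(xy)\Delta_q .$$
By Lemma 2.4, the column $\Delta_q=u_{\{q\}}$ may be cancelled, so $\rho_q$ is multiplicative. Indeed, $\rho_q(x)$ is the matrix of right multiplication by $x$ on $RI_q$, a point of view found in [9, §2].

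**3.3. Automorphisms.** Let $\psi$ be an automorphism of $G$ with $\psi(G_q)=G_q$ for all $q$. Extend it linearly to $R$ and entrywise to matrices. The higher-order Jacobians of [6, 4.2] are
$$J_q(\psi)=\left(\frac{\partial\psi(x_{i,q})}{\partial x_{j,q}}\right)_{i,j},\qquad
J_S(\psi)=[J_q(\psi)]^{d_T}\,\rho_q(J_T(\psi)),$$
where $q=\max S$, $T=S\setminus q$ and $J_\emptyset(\psi)=1$. The next statement contains [6, Propositions 4.4 and 4.8].

**Proposition 3.4.** *Under the identification $C_S\cong L_S$, the map $v\mapsto\psi(v)J_S(\psi)$ is the restriction of $\psi$ to $L_S$. These maps form a $\psi$-semilinear chain automorphism of $C_\bullet$. If $\phi$ is a second automorphism preserving each $G_q$, then*
$$J_S(\psi\circ\phi)=\psi(J_S(\phi))\,J_S(\psi).$$

*Proof.* By 1.3, we have $\psi(\Delta_q)=J_q(\psi)\Delta_q$. Induction on $|S|$ and (1.6) give
$$\psi(u_S)=[J_q(\psi)]^{d_T}[\Delta_q]^{d_T}J_T(\psi)\,u_T
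=[J_q(\psi)]^{d_T}\rho_q(J_T(\psi))\,[\Delta_q]^{d_T}u_T=J_S(\psi)\,u_S .$$
Hence $\psi(vu_S)=\psi(v)J_S(\psi)u_S$, which is the first assertion. The second holds because $\psi$ maps each $L_S$ bijectively to itself and commutes with $(\dagger)$. For the third, apply $\psi$ to $\phi(u_S)=J_S(\phi)u_S$ and cancel $u_S$ by Lemma 2.4. ∎

## References

[1] A. Adem and J. Pan, *Toroidal orbifolds, gerbes and group cohomology*, Trans. Amer. Math. Soc. **358** (2006), 3969–3983.

[2] G. Boyde, *Stable homology isomorphisms for the partition and Jones annular algebras*, arXiv:2308.03214.

[3] T. Brady, *Free resolutions for semi-direct products*, Tôhoku Math. J. **45** (1993), 535–537.

[4] K. S. Brown, *Cohomology of Groups*, Grad. Texts in Math. 87, Springer, 1982.

[5] D. C. Cohen, *On the cohomology of discriminantal arrangements and Orlik–Solomon algebras*, arXiv:math/9903132.

[6] D. C. Cohen and A. I. Suciu, *Homology of iterated semidirect products of free groups*, J. Pure Appl. Algebra **126** (1998), 87–120; arXiv:alg-geom/9503002.

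[7] R. H. Fox, *Free differential calculus. I*, Ann. of Math. **57** (1953), 547–560.

[8] K. W. Gruenberg, *Resolutions by relations*, J. London Math. Soc. **35** (1960), 481–494.

[9] M. Lüdde, *Generalised Magnus modules over the braid group*, arXiv:q-alg/9510015.

[10] A. V. Shepler and S. Witherspoon, *Resolutions for twisted tensor products*, Pacific J. Math. **298** (2019), 445–469; arXiv:1610.00583.
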